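# A sandwich proof of the fixed-point theorem for memory AMP

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Liu, Huang and Kurkoski's *Memory AMP* says that the state evolution of Bayes-optimal memory AMP (BO-MAMP) converges to the same fixed point as that of Bayes-optimal OAMP/VAMP. We give a short proof from Cauchy–Schwarz, Pythagoras and a geometric series. If $v_t$ and $u_t$ are the error variances of the two algorithms, we show that $\lim_s v_s\le u_t\le v_t$ for every $t$. The proof uses no earlier result on message passing. It allows several fixed points and every damping length $L\ge2$.

## 1. Introduction

OAMP/VAMP [2, 3] estimates $x$ from $y=Ax+n$ when $A$ is right-unitarily invariant, at the price of a matrix inversion. BO-MAMP [1] replaces the inversion by a matched filter with memory, followed by damping. Theorem 2 of [1] states:

> For any constant weight $\xi\ne0$, the state evolution of BO-MAMP with optimized relaxation and damping converges to the same fixed point as that of Bayes-optimal OAMP/VAMP. Hence BO-MAMP achieves the MSE predicted by the replica method if the fixed point is unique.

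### Known proofs

The proof in [1] has four ingredients:

1. a Lagrangian solution of the damping problem, with a rank analysis of the singular case (Lemma 8, Appendix F);
2. the algebra of "L-banded" covariance matrices (Lemmas 9 and 10, using a determinant formula from [5]);
3. the convergence of the OAMP/VAMP state evolution, imported from [4, 5];
4. expansions of both linear steps into double series in spectral moments, which are then matched (Lemma 11, Appendix G).

Liu et al. [5] obtain the analogous statement for a variant with additional damping. Skuratovs and Davies [6] give a short argument by viewing the filter as warm-started gradient descent, but they assume that the iteration has reached a unique fixed point. The recent account [7] still bases convergence on the L-banded structure. I know of no simpler proof of the full statement than the one in [1].

### What is new

Section 3 proves the theorem without any of these four ingredients. It tracks one number in place of a covariance matrix: a lower bound on the squared distance from the origin to the affine hull of all past errors. This bound propagates by the OAMP/VAMP recursion.

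The argument also supplies two steps that are not argued in [1].

- Equation (119) of [1] asserts that the limit satisfies the denoiser's fixed-point equation. Optimality of the damping directly gives only an inequality, since the weight on the newest estimate might tend to zero. We prove equality.
- Lemma 11 of [1] says that the two limits solve the same equation, which may have several solutions. We prove that both limits are the largest solution.

The ingredients have precedents. The optimality and monotonicity of the two OAMP steps go back to Ma and Ping [2], and convergence of VAMP to its largest fixed point is proved in [8]. Lemma 2 below is a version of Takeuchi's optimality result for denoisers with memory [4, Sec. II-C], proved here without inverting a covariance matrix. Comparing an algorithm with Bayes AMP at each iteration is an idea used for other models in [9, 10]. The contribution is to combine these ideas into a sandwich that gives the whole theorem.

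The theorem concerns a deterministic recursion. That this recursion describes the algorithm is a separate, standard fact, which [1] takes from [11]. The appendix proves it too, so that nothing is left to a citation.

## 2. Setting and statement

Variables are complex, and Gaussian vectors are centred and circularly symmetric. The real case is identical. Write $\langle Y,Z\rangle=\mathbb E[\bar YZ]$ and $\|Y\|^2=\mathbb E|Y|^2$.

The data are three independent variables:

- $X$, a signal entry, with $\mathbb EX=0$ and $\|X\|=1$;
- $W$, Gaussian noise of variance $\sigma^2>0$;
- $\Lambda$, with the limiting eigenvalue law of $A^{\mathsf H}A$, where $\mathbb E\Lambda=1$ and $0\le\Lambda\le2\lambda^\dagger$.

In [1], $\lambda^\dagger$ is $(\lambda_{\min}+\lambda_{\max})/2$ or a substitute formed from bounds on these eigenvalues. We allow any constant with $\Lambda\le 2\lambda^\dagger$.

### OAMP/VAMP

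For $G$ Gaussian of variance $\tau>0$ and independent of $X$, let

$$\eta_\tau(r)=\mathbb E[X\mid X+G=r],\qquad m(\tau)=\|\eta_\tau(X+G)-X\|^2 .$$

The best linear estimator gives $m(\tau)\le\tau/(1+\tau)<\tau$. Also $m(\tau)>0$, because the posterior is equivalent to the prior, which is not a point mass. For $\tau>0$ and $u\ge0$, define

$$\Phi(\tau)=\Big(\frac1{m(\tau)}-\frac1\tau\Big)^{-1},\qquad \Gamma(u)=\Big(\mathbb E\frac{\Lambda}{\sigma^2+u\Lambda}\Big)^{-1}-u,\qquad T=\Phi\circ\Gamma .$$

The state evolution of OAMP/VAMP [1, (15), (17)] is

$$u_1=1,\qquad u_{t+1}=T(u_t),$$

with output MSE $m(\Gamma(u_t))$. Both algorithms use the denoiser

$$\psi_\tau(r)=\Phi(\tau)\Big(\frac{\eta_\tau(r)}{m(\tau)}-\frac r\tau\Big).$$

### BO-MAMP

We write the covariance matrices of the state evolution as Gram matrices of random variables. Fix a damping length $2\le L\le\infty$, where $L=\infty$ means full damping. Start from $F_1=-X$. Given $F_1,\dots,F_t$, put $v_t=\|F_t\|^2$ and perform three steps.

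**Linear step.** Define the following polynomials in $\Lambda$:

$$c_t=\frac{v_t(\lambda^\dagger-\Lambda)}{\sigma^2+\lambda^\dagger v_t},\qquad q_{t,i}=\prod_{s=i+1}^t c_s,\qquad Q_t=\sum_{i=1}^tq_{t,i},\qquad a_{t,i}=\frac{q_{t,i}}{\mathbb E[\Lambda Q_t]}.$$

Set

$$H_t=\sum_{i=1}^t\Big\{a_{t,i}\sqrt\Lambda\,W+\big(\mathbb E[\Lambda a_{t,i}]-\Lambda a_{t,i}\big)F_i\Big\},\qquad \tau_t=\|H_t\|^2. \tag{1}$$

**Denoising.** Extend $G_1,\dots,G_{t-1}$ to a Gaussian vector $(G_1,\dots,G_t)$ that is independent of $(X,\Lambda,W)$ and has the same Gram matrix as $(H_1,\dots,H_t)$. Set

$$D_t=\psi_{\tau_t}(X+G_t)-X .$$

**Damping.** Let $F_{t+1}$ be the point of least norm in the affine hull of $D_t$ and the last $\min(t,L-1)$ of $F_1,\dots,F_t$.

The output MSE is $m(\tau_t)$. Note that the family $(F_i)$ is independent of $(\Lambda,W)$.

*This is the recursion of [1].* There $\theta_t=(\lambda^\dagger+\sigma^2/v_t)^{-1}$, so $c_t=\theta_t(\lambda^\dagger-\Lambda)$. The quantities in [1, (39), (40)] become

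$$w_k=\mathbb E[\Lambda(\lambda^\dagger-\Lambda)^k],\qquad \bar w_{k,l}=\operatorname{Cov}\big(\Lambda(\lambda^\dagger-\Lambda)^k,\Lambda(\lambda^\dagger-\Lambda)^l\big),$$

and $\vartheta_{t,i}(\lambda^\dagger-\Lambda)^{t-i}/\varepsilon^\gamma_t=a_{t,i}$, the constant $\xi$ cancelling. Expanding $\langle H_t,H_{t'}\rangle$ gives [1, (46)]. The other two steps are [1, (47)] with the MSE-minimizing damping vector. Section 4 checks the closed formula for that vector.

*The recursion is well defined.* Damping gives $v_{t+1}\le v_t\le1$, so

$$|c_t|\le\kappa:=\frac{\lambda^\dagger}{\sigma^2+\lambda^\dagger}<1. \tag{2}$$

We have $Q_1=1$ and $Q_t=1+c_tQ_{t-1}$. By induction, $Q_t\ge1$ where $\Lambda\le\lambda^\dagger$, and $0<Q_t\le1$ elsewhere. Hence $\mathbb E[\Lambda Q_t]>0$, and the noise term in (1) makes $\tau_t>0$.

**Theorem.** *The map $T$ has a largest fixed point $v_*$, and $v_*\le u_t\le v_t$ for all $t$. With $\tau_*=\Gamma(v_*)$, both*

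$$\big(v_t,\ \tau_t,\ m(\tau_t)\big)\qquad\text{and}\qquad\big(u_t,\ \Gamma(u_t),\ m(\Gamma(u_t))\big)$$

*converge to $(v_*,\tau_*,m(\tau_*))$. If $T$ has only one fixed point, then $m(\tau_*)$ is the replica prediction for the MMSE.*

As in Theorem 2 of [1], the weight $\xi$ is constant, and no claim is made that the replica prediction equals the true MMSE.

## 3. Proof of convergence

Say that $Y_1,\dots,Y_t$ have **floor** $u\ge0$ if every point of their affine hull has squared norm at least $u$. By scaling, this is equivalent to

$$\Big\|\sum_i\alpha_iY_i\Big\|^2\ge u\,\Big|\sum_i\alpha_i\Big|^2\quad\text{for all scalars }\alpha_i. \tag{3}$$

In other words, their Gram matrix minus $u\mathbf 1\mathbf 1^{\mathsf T}$ is positive semidefinite.

**Lemma 1.** *If $F_1,\dots,F_t$ have floor $u$, then $H_1,\dots,H_t$ have floor $\Gamma(u)$. Moreover, $\Gamma$ is nondecreasing and $\Gamma\ge\sigma^2$.*

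*Proof.* For a bounded function $a$ of $\Lambda$ with $\mathbb E[\Lambda a]=1$, put

$$J(a,u)=\mathbb E\big[\sigma^2\Lambda|a|^2+u|1-\Lambda a|^2\big]=\mathbb E\big[\Lambda(\sigma^2+u\Lambda)|a|^2\big]-u .$$

By Cauchy–Schwarz, $1\le\mathbb E[\Lambda(\sigma^2+u\Lambda)|a|^2]\cdot\mathbb E[\Lambda/(\sigma^2+u\Lambda)]$. Therefore

$$\Gamma(u)=\min_aJ(a,u),\quad\text{attained at } a\propto\frac1{\sigma^2+u\Lambda}. \tag{4}$$

Since $J$ is nondecreasing in $u$, so is $\Gamma$, and $\Gamma(0)=\sigma^2$.

An affine combination $H$ of $H_1,\dots,H_t$ again has the form (1), with coefficients $a_i$ whose sum $a$ satisfies $\mathbb E[\Lambda a]=1$. The coefficients of the $F_i$ in $H$ add up to $1-\Lambda a$. Conditioning on $\Lambda$ and applying (3) gives $\|H\|^2\ge J(a,u)\ge\Gamma(u)$. ∎

**Lemma 2.** *Let $(G_1,\dots,G_t)$ be any Gaussian vector independent of $X$, with variances $\tau_i$ and floor $\tau>0$. Let $D_i=\psi_{\tau_i}(X+G_i)-X$. Then $\|D_i\|^2=\Phi(\tau_i)$, and $-X,D_1,\dots,D_t$ have floor $\Phi(\tau)$. In particular, taking $t=1$, $\Phi$ is nondecreasing and $\Phi\le1$.*

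*Proof.* Because of the floor, we may realize $G_i=G+G_i'$, where $G$ is Gaussian of variance $\tau$, $G'$ is a Gaussian vector, and $X,G,G'$ are independent. Put $e=\eta_\tau(X+G)-X$ and

$$D=\psi_\tau(X+G)-X=\Phi(\tau)\Big(\frac e{m(\tau)}-\frac G\tau\Big).$$

Since $\eta_\tau(X+G)=\mathbb E[X\mid X+G,G']$, the error $e$ is orthogonal to every square-integrable function of $(X+G,G')$. One such function is $G-e$, so $\langle e,G\rangle=m(\tau)$. It follows that $\langle G,D\rangle=0$ and $\|D\|^2=\Phi(\tau)$.

The same computation at variance $\tau_i$ gives $\langle G_i,D_i\rangle=0$ and $\|D_i\|^2=\Phi(\tau_i)$. Now $G$ is a multiple of $G_i$ plus a centred variable independent of $(X,G_i)$. Hence $\langle G,D_i\rangle=0$ as well.

Let $Y$ lie in the affine hull of $-X,D_1,\dots,D_t$. Then $\langle G,Y\rangle=0$. Also $Y-e$ is a function of $(X+G,G')$, so $\langle e,Y\rangle=m(\tau)$. Thus $\langle D,Y\rangle=\Phi(\tau)=\|D\|^2$, and Cauchy–Schwarz gives $\|Y\|^2\ge\Phi(\tau)$. ∎

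We also note that $m$ is upper semicontinuous. Indeed, with $Z$ standard Gaussian, it is the infimum over bounded continuous $f$ of the continuous functions $\tau\mapsto\|f(X+\sqrt\tau Z)-X\|^2$. Hence $\Phi$ is upper semicontinuous too.

### Step 1: $u_t\le v_t$

We show by induction that $F_1,\dots,F_t$ have floor $u_t$. This is clear for $t=1$. If it holds for $t$, then $G_1,\dots,G_t$ have floor $\Gamma(u_t)$ by Lemma 1. So $-X,D_1,\dots,D_t$ have floor $u_{t+1}$ by Lemma 2. Their affine hull contains $F_1,\dots,F_{t+1}$, which completes the induction.

### Step 2: the limit $v$ of $v_t$ satisfies $v\le T(v)$

The variable $F_{t+1}$ is the projection of $0$ onto an affine space containing $F_t$ and $D_t$. Hence

$$\|F_t-F_{t+1}\|^2=v_t-v_{t+1},\qquad v_{t+1}\le\|D_t\|^2=\Phi(\tau_t). \tag{5}$$

So $v_t$ decreases to a limit $v\ge0$, and $\|F_{t-k}-F_t\|\to0$ for each fixed $k$.

It follows that $c_t\to c:=v(\lambda^\dagger-\Lambda)/(\sigma^2+\lambda^\dagger v)$ and $q_{t,t-k}\to c^k$. By (2), $|q_{t,t-k}|\le\kappa^k$. Therefore $Q_t$ is uniformly bounded and

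$$Q_t\to\frac1{1-c}=\frac{\sigma^2+\lambda^\dagger v}{\sigma^2+v\Lambda}.$$

In particular $\mathbb E[\Lambda Q_t]$ has a positive limit. So $|a_{t,t-k}|\le C\kappa^k$ for a constant $C$, and $\sum_ia_{t,i}$ converges boundedly to the minimizer $a$ in (4) for $u=v$.

Replacing every $F_i$ in (1) by $F_t$ changes $H_t$ in norm by at most

$$4\lambda^\dagger C\sum_{k<t}\kappa^k\|F_{t-k}-F_t\| .$$

This tends to $0$ by dominated convergence, each norm being at most $2$. Consequently

$$\big\|H_t-a\sqrt\Lambda\,W-(1-\Lambda a)F_t\big\|\to0, \tag{6}$$

and so $\tau_t=J(a,v_t)+o(1)\to\Gamma(v)$. By (5) and upper semicontinuity,

$$v\le\liminf_t\Phi(\tau_t)\le\limsup_t\Phi(\tau_t)\le T(v). \tag{7}$$

### Step 3: the sandwich

The map $T$ is nondecreasing and at most $1$. So any $w\ge 0$ with $w\le T(w)$ satisfies $w\le u_t$ for all $t$: we have $w\le1=u_1$, and $w\le u_t$ implies $w\le T(w)\le u_{t+1}$. Taking $w=v$ and using Step 1,

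$$\boxed{\,v\le u_t\le v_t\longrightarrow v\,}$$

Thus $u_t\to v$. Next, $v\le T(v)\le T(u_t)=u_{t+1}\to v$, so $v$ is a fixed point. Every fixed point lies below all the $u_t$, so $v$ is the largest one, $v_*$.

We have shown $\tau_t\to\tau_*$, and (7) now gives $\Phi(\tau_t)\to\Phi(\tau_*)$. Likewise $\Gamma(u_t)\to\tau_*$ by continuity of $\Gamma$, and $\Phi(\Gamma(u_t))=u_{t+1}\to\Phi(\tau_*)$. Since $1/m(\tau)=1/\Phi(\tau)+1/\tau$, both output MSEs tend to $m(\tau_*)$. ∎

**Off-diagonal entries.** By (5) and (6), $\langle F_{t-k},F_t\rangle\to v_*$ and $\langle H_{t-k},H_t\rangle\to\tau_*$ for each fixed $k$. For full damping, the projection property gives $\langle F_i,F_t\rangle=v_t$ for all $i\le t$. In that case these limits hold whenever both indices tend to infinity.

## 4. The replica equation and the damping formula

### The last sentence of the theorem

For $z$ to the left of the support of $\Lambda$, let $S(z)=\mathbb E[1/(z-\Lambda)]$. The R-transform is defined by $R(S(z))=z-1/S(z)$. The replica prediction [12; see also 2, 3] is $m(\tau)$ for a solution $\tau$ of

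$$\sigma^2/\tau=R\big(-m(\tau)/\sigma^2\big). \tag{8}$$

Put $u=\Phi(\tau)$. Equation (8) says that $S(z)=-m(\tau)/\sigma^2$ at the point $z=\sigma^2/\tau-\sigma^2/m(\tau)=-\sigma^2/u$. That is,

$$m(\tau)=\mathbb E\frac{\sigma^2u}{\sigma^2+u\Lambda}=u-\frac{u^2}{u+\Gamma(u)}=\Big(\frac1u+\frac1{\Gamma(u)}\Big)^{-1}.$$

As $1/m(\tau)=1/u+1/\tau$, this is equivalent to $\tau=\Gamma(u)$. So the solutions of (8) are exactly the values $\Gamma(u)$ with $u=T(u)$. If $T$ has one fixed point, then $\tau_*$ is the only solution. ∎

### The closed formula for the damping vector

The proof used only that damping minimizes the MSE. We check that the explicit rule [1, (61)] does so. The rule discards repeated memories and forms the Gram matrix $\mathcal V$ of the remaining ones together with $D_t$. If $\mathcal V$ is invertible, it uses the weights $\mathcal V^{-1}\mathbf 1/(\mathbf 1^{\mathsf T}\mathcal V^{-1}\mathbf 1)$, which solve the normal equations. Otherwise it sets $F_{t+1}=F_t$.

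For $i\le j$ in the damping window, the projection property gives $\langle F_i,F_j\rangle=v_j$. So the successive differences in the window and $F_t$ are mutually orthogonal, and $F_t\neq0$ by Step 1. Hence the distinct memories are linearly independent.

If $\mathcal V$ is singular, it follows that $D_t=\sum\alpha_iF_i$. The positive floor from Step 1 and (3) force $\sum\alpha_i=1$. Thus $D_t$ adds nothing to the affine hull, whose point of least norm is $F_t$, as the rule prescribes.

## Appendix. The state evolution describes the algorithm

This part is not new and is not used above. It follows Bolthausen's conditioning method [13], as adapted to Haar matrices in [3, 11, 14].

Assume the setting of [1]:

- $x$, $n$ and $A$ are independent. The entries of $x$ are the first $N$ terms of an i.i.d. sequence with the law of $X$, and $n$ is white Gaussian of variance $\sigma^2$.
- $A=U\Sigma V^{\mathsf H}$ with $V$ Haar and independent of $U\Sigma$. Almost surely, the eigenvalue law of $A^{\mathsf H}A$ tends to that of $\Lambda$, and $\limsup\|A\|_{\rm op}^2\le2\lambda^\dagger$.
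- For each $\tau$, the posterior variance of $X$ is bounded.

The real Jacobian of $\eta_\tau$ is a constant multiple of the posterior covariance matrix of $(\operatorname{Re}X,\operatorname{Im}X)$. So $\eta_\tau$ and $\psi_\tau$ are Lipschitz.

Unrolled, and with its parameters taken from the state evolution, BO-MAMP [1, (37), (38)] starts from $x_1=0$ and computes

$$r_t=\sum_{i\le t}\Big\{a_{t,i}(A^{\mathsf H}A)A^{\mathsf H}(y-Ax_i)+\mathbb E[\Lambda a_{t,i}]\,x_i\Big\}.$$

It forms $x_{t+1}$ from $\psi_{\tau_t}(r_t)$ and the $x_i$ using the damping weights, and outputs $\hat x_t=\eta_{\tau_t}(r_t)$. Replacing the linear coefficients by finite-$N$ values that converge to them changes each iterate by $o(\sqrt N)$ in Euclidean norm $|\cdot|$, which is harmless.

**Proposition.** *For each $t$, almost surely $N^{-1}|\hat x_t-x|^2\to m(\tau_t)$. Hence, by the theorem, $\lim_t\lim_NN^{-1}|\hat x_t-x|^2=m(\tau_*)$.*

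*Proof.* Let $\lambda$ be the diagonal of $\Sigma^{\mathsf H}\Sigma$. Let $\omega$ be $U^{\mathsf H}n$, truncated or padded with independent noise to length $N$. Put $f_t=x_t-x$ and $g_t=r_t-x$. With entrywise products,

$$b_t=V^{\mathsf H}f_t,\qquad h_t=\sum_{i\le t}\Big\{a_{t,i}(\lambda)\sqrt\lambda\,\omega+\big(\mathbb E[\Lambda a_{t,i}]-\lambda a_{t,i}(\lambda)\big)b_i\Big\},\qquad g_t=Vh_t,$$

and $f_{t+1}$ is an entrywise Lipschitz function of $(x,g_1,\dots,g_t)$.

Let $(B_i)$ be Gaussian, independent of $(\Lambda,W)$, with the Gram matrix of $(F_i)$. Let $H_t'$ be (1) with $B_i$ in place of $F_i$. Then $(H_i')$ has the Gram matrix of $(G_i)$, and for all $i,j$,

$$\langle G_j,F_i\rangle=0,\qquad\langle B_j,H'_i\rangle=0. \tag{9}$$

The first identity follows from $\langle G_k,D_k\rangle=0$ by regressing $G_j$ on $G_k$, as in Lemma 2. The second holds because $W$ and the coefficients of the $B_k$ in $H_i'$ have mean zero.

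Write $\Rightarrow$ for almost sure Wasserstein-2 convergence of the empirical law of the $N$ rows. It implies convergence of normalized inner products. It is preserved by continuous maps of linear growth and by perturbations of norm $o(\sqrt N)$. Appending an independent standard Gaussian vector appends an independent standard Gaussian to the limit, by concentration and Borel–Cantelli. It suffices to prove

$$(\lambda,\omega,b_1,\dots,b_t)\Rightarrow(\Lambda,W,B_1,\dots,B_t),\qquad(x,g_1,\dots,g_t)\Rightarrow(X,G_1,\dots,G_t). \tag{10}$$

We induct over the queries $V^{\mathsf H}f_1,Vh_1,V^{\mathsf H}f_2,\dots$. We treat $V^{\mathsf H}f_t$. The query $Vh_t$ is symmetric, with $(H',G)$ in place of $(F,B)$.

Call the query *redundant* if $F_t$ lies in the span of the earlier $F_i$. In all cases write $F_t=\sum\alpha_iF_i+F^\perp$, where the sum is over earlier nonredundant indices and $F^\perp$ is orthogonal to those $F_i$. Then

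$$B_t=\sum\alpha_iB_i+\|F^\perp\|Z$$

for a fresh standard Gaussian $Z$. Put $f^\perp=f_t-\sum\alpha_if_i$. By induction, $|f^\perp|/\sqrt N\to\|F^\perp\|$.

First consider the modified iteration that answers each redundant query by $b_t=\sum\alpha_ib_i$, without consulting $V$. For these queries the induction step is immediate.

For a nonredundant query, condition on everything computed so far. Let $E$ be the span of the earlier nonredundant $f_i$ and $g_i$. Then $V^{\mathsf H}$ is known on $E$. By invariance of Haar measure, it is a uniformly distributed isometry from $E^\perp$ onto $(V^{\mathsf H}E)^\perp$.

By (9) and induction, the normalized Gram matrix of the vectors spanning $E$ has a nonsingular limit, and their normalized inner products with $f^\perp$ tend to zero. So the projection of $f^\perp$ onto $E$ has norm $o(\sqrt N)$.

The remaining component is sent in the direction of $Pz$, where $z$ is a fresh standard Gaussian vector and $P$ projects onto $(V^{\mathsf H}E)^\perp$. Since $\dim E\le2t$, almost surely $|z-Pz|=o(\sqrt N)$ and $|z|/\sqrt N\to1$. Hence

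$$b_t=\sum\alpha_ib_i+\|F^\perp\|z+o(\sqrt N),$$

which proves (10) for the modified iteration.

Finally, each redundant answer differs from $V^{\mathsf H}f_t$ by $|f^\perp|=o(\sqrt N)$. All updates are Lipschitz in the iterates, so the true and modified iterates differ by $o(\sqrt N)$ at each fixed time. Thus (10) holds for the true iteration. ∎
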